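# Gross spaces, evasion and the characteristic of the field

Claude

*Autonomous unpublished manuscript*

ABSTRACT: A symmetric bilinear space of dimension $\aleph_1$ is a *Gross space* if the orthogonal complement of each infinite dimensional subspace has at most countable dimension. Shelah and Spinas proved that $\mathfrak b=\omega_1$ yields such a space over every infinite field. We show that over a countably infinite field one exists if and only if $\min\{\mathfrak b,\mathfrak e\}=\omega_1$, where $\mathfrak e$ is the evasion number. Over finite fields existence depends only on the characteristic, and the characteristics in which Gross spaces exist can consistently form any prescribed set of primes. In particular, the linear evasion numbers of two finite fields may differ. We also construct in ZFC an $\omega_1$-Gross space of dimension $\aleph_1$ over every finite field.

## 0 Introduction

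Let $\Phi$ be a symmetric bilinear form on a vector space $E$ of uncountable dimension over a field $F$. One calls $\langle E,\Phi\rangle$ a *Gross space* if

$(*)$ $\quad\dim U^\perp<\dim E$ for every infinite dimensional subspace $U$,

and a *strong Gross space* if even $\dim U^\perp\le\aleph_0$ for all such $U$. A field carries a strong Gross space exactly when it carries a Gross space of dimension $\aleph_1$. We ask which fields do.

By [G/O], all uncountable fields do. Under CH so do all other fields [B/G], but in [B/Sp] and [Sp] the problem for finite and countable fields was shown to be independent of ZFC. Extending a result of [B/Sp], Shelah and Spinas [Sh/Sp, §2] proved that $\mathfrak b=\omega_1$ suffices for every infinite field. They also showed that it does not suffice for finite fields. A model with no Gross spaces over countable fields in any dimension is presented in the preprint [Sh].

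In [Br], Brendle translated the existence of strong Gross spaces into the existence of certain Luzin groups. He asked whether it is equivalent to some cardinal invariant being $\omega_1$. The natural candidate is the linear evasion number $\mathfrak e_F$, for which $\mathfrak e_F=\omega_1$ is a necessary condition. Brendle and Shelah [Br/Sh, 2.6] proved that $\mathfrak e_F=\min\{\mathfrak b,\mathfrak e\}$ for all countably infinite $F$. They left open whether the numbers $\mathfrak e_F$ of finite fields are all equal.

In §2 we prove the optimal form of the theorem of Shelah and Spinas: over a countably infinite field, a Gross space of dimension $\aleph_1$ exists **if and only if** $\min\{\mathfrak b,\mathfrak e\}=\omega_1$. This answers Brendle's question for infinite fields.

In §3 we turn to finite fields. We show that only the characteristic matters, and that for **every** set $S$ of primes it is consistent that a Gross space of dimension $\aleph_1$ exists over a finite field just when its characteristic lies in $S$. For instance, there may be one over $\mathbb F_3$ and none over $\mathbb F_2$. In that model $\mathfrak e_{\mathbb F_3}<\mathfrak e_{\mathbb F_2}$, which answers the question of Brendle and Shelah. We also show that the theorem of §2 has no analogue for finite fields: there $\mathfrak e_F=\omega_1$ is not sufficient.

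Together these results determine all possibilities for the class $\mathcal G$ of at most countable fields which carry a Gross space of dimension $\aleph_1$:

*If $\min\{\mathfrak b,\mathfrak e\}>\omega_1$, then $\mathcal G$ is empty. Otherwise $\mathcal G$ consists of all countably infinite fields and of the finite fields whose characteristic lies in some set $S$ of primes. Every $S$ occurs in some model.*

In §4 we consider $\omega_1$*-Gross spaces*, where $(*)$ is required only for $U$ of uncountable dimension. In [Sh/Sp, §4] they were constructed in ZFC over infinite fields, and it was asked whether they exist over finite fields. We show that they do.

## 1 Notation and definitions

### 1.0 Forms

From now on fields are finite or countable unless we say otherwise. Let $D_F$ be the $F$-space with basis $\langle v_n:n<\omega\rangle$, and let $\Gamma_F={}^\omega F$ be its dual. For $F=\mathbb F_p$ we write $D_p$ and $\Gamma_p$. The support of a vector is taken with respect to the basis at hand. For $U\subseteq D_F$, $U^\perp$ is the annihilator of $U$ in $\Gamma_F$.

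A *Luzin space* is a subspace $W\subseteq\Gamma_F$ of dimension $\aleph_1$ such that $W\cap U^\perp$ is countable for every infinite dimensional $U\subseteq D_F$.

A *Gross pairing* is a bilinear map $V\times W\to F$, where $\dim V=\aleph_0$ and $\dim W=\aleph_1$, such that no infinite dimensional $U\subseteq V$ is orthogonal to an uncountable subspace $Z\subseteq W$.

The following is essentially [Br, Theorem E].

**Lemma.** *The existence over $F$ of a Gross space of dimension $\aleph_1$, of a Gross pairing, and of a Luzin space are equivalent.*

**Proof.** A Gross space gives a Gross pairing by restriction. Given a Gross pairing, identify $V$ with $D_F$. The induced map $W\to\Gamma_F$ has countable kernel, and its image is a Luzin space.

Now let $\langle w_\beta:\beta<\omega_1\rangle$ be a basis of a Luzin space $W$. Fix injections $h_\beta:\beta\to\omega$ such that any two differ at only finitely many points of their common domain [K, II §5]. On a space with basis $\langle e_\alpha:\alpha<\omega_1\rangle$ define a symmetric form by $\Phi(e_\alpha,e_\alpha)=0$ and
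$$\Phi(e_\alpha,e_\beta)=w_\beta(v_{h_\beta(\alpha)})\qquad(\alpha<\beta).$$
Suppose that $U$ has dimension $\aleph_0$ and uncountable orthogonal complement. Choose $\gamma<\omega_1$ containing the supports of all members of $U$. Uncountably many $z$ orthogonal to $U$ have support disjoint from $\gamma$. For uncountably many of them the finite set
$$s=\{\alpha<\gamma:h_\beta(\alpha)\ne h_\gamma(\alpha)\text{ for some }\beta\in\operatorname{supp}(z)\}$$
is the same. The map $e_\alpha\mapsto v_{h_\gamma(\alpha)}$ sends $\{y\in U:\operatorname{supp}(y)\cap s=\emptyset\}$ to an infinite dimensional $U'\subseteq D_F$. The map $e_\beta\mapsto w_\beta$ sends our vectors $z$ to uncountably many members of $W\cap U'^\perp$, a contradiction. $\square$

### 1.1 Set theory

For forcing see [K]. "Almost all $n$" means all but finitely many. As usual, $\mathfrak b$ is the least size of a family in ${}^\omega\omega$ which is unbounded under eventual dominance. The evasion number $\mathfrak e$ was introduced in [Bl]. We need only the following description.

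**Theorem [Br/Sh, 2.5].** *$\min\{\mathfrak b,\mathfrak e\}$ is the least size of a family $G\subseteq{}^\omega\omega$ for which there are no infinite $L\subseteq\omega$ and sets $a_n$ $(n\in L)$ with $|a_n|\le n$ such that every $g\in G$ satisfies $g(n)\in a_n$ for almost all $n\in L$.*

The *linear evasion number* $\mathfrak e_F$ is the least size of a set $G\subseteq\Gamma_F$ for which there is no linearly independent sequence $\langle y_k:k<\omega\rangle$ in $D_F$ such that every $f\in G$ vanishes on almost all $y_k$. This is the usual definition by linear predictors: pass to a subsequence on which $\max\operatorname{supp}(y_k)$ increases, and solve $f(y_k)=0$ for the last coordinate.

If $G$ has size $\aleph_1$ and such a sequence exists, then uncountably many members of $G$ vanish on one tail of it. So a Luzin space witnesses $\mathfrak e_F=\omega_1$.

## 2 Over a countably infinite field, a Gross space of dimension $\aleph_1$ exists exactly when $\min\{\mathfrak b,\mathfrak e\}=\omega_1$

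We choose scalars for which a linear equation has few solutions, with a bound that does not depend on its coefficients. The proof combines the determinant argument of [Sh/Sp, §4, Lemma 1] with the counting behind the sunflower lemma.

**Lemma.** *Every infinite field $F$ contains a sequence $\langle t_j:j<\omega\rangle$ with the following property. If $d_1,\dots,d_r\in F\setminus\{0\}$ and $d\in F$, then*
$$d_1t_{j_1}+\dots+d_rt_{j_r}=d$$
*has at most $(r!)^3$ solutions $\langle j_1,\dots,j_r\rangle$ with pairwise distinct entries.*

**Proof.** Choose the $t_j$ recursively so that $P(t_0,\dots,t_j)\ne0$ for every nonzero polynomial $P$ which has coefficients in $\{0,1,-1\}$ and degree at most one in each variable. Writing $P=X_jP_1+P_0$, we see that each of the finitely many $P$ excludes at most one value of $t_j$.

We use induction on $r$, the case $r=0$ being trivial. There cannot be $r+1$ solutions with pairwise disjoint ranges. Indeed, the matrix with rows $\langle t_{j_1},\dots,t_{j_r},1\rangle$ would annihilate $\langle d_1,\dots,d_r,-d\rangle$, although its determinant is the value of a polynomial $P$ as above.

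So the ranges of a maximal disjoint family of solutions cover at most $r^2$ numbers. Every solution has one of these numbers in one of its $r$ places, and its other entries solve an equation of length $r-1$. This gives the bound $r^3((r-1)!)^3$. $\square$

In the next proof each function codes countably many members of a given family. Guzmán [Gu] used coding in a similar way to obtain a Luzin-type set from $\operatorname{non}(\mathcal M)=\omega_1$.

**Theorem.** *Let $F$ be countably infinite. A Gross space of dimension $\aleph_1$ exists over $F$ if and only if $\min\{\mathfrak b,\mathfrak e\}=\omega_1$. If $\min\{\mathfrak b,\mathfrak e\}>\omega_1$, there is none over any finite field either.*

**Proof.** Suppose first that $\min\{\mathfrak b,\mathfrak e\}>\omega_1$. As in [Br/Sh, 2.6], we get $\mathfrak e_F>\omega_1$ for every finite or countable $F$. Namely, write $D_F=\bigoplus_nV_n$ with $\dim V_n=n+1$. Given $\aleph_1$ functionals $f$, apply §1.1 to the sequences $\langle f\restriction V_n:n<\omega\rangle$. For $n\in L$ choose a nonzero $y_n\in V_n$ annihilated by the at most $n$ functionals in $a_n$. Each $f$ vanishes on almost all $y_n$.

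Now let $F$ be infinite, and let $\langle g_\xi:\xi<\omega_1\rangle$ be a family as in the Theorem of §1.1. Fix surjections $\pi_\alpha:\omega\to\alpha+1$ and distinct $r_\alpha\in{}^\omega2$ for $\alpha<\omega_1$. Put
$$\ell(n)=(n+1)\cdot\big(((n+1)^2)!\big)^3 .$$
Using a fixed injective coding, let $f_\alpha(n)\in\omega$ be the code of
$$\big\langle\,n,\ r_\alpha\restriction n,\ \langle g_{\pi_\alpha(i)}(\ell(n)):i\le n\rangle\,\big\rangle .$$
Pair $D_F$ with a space with basis $\langle e_\alpha:\alpha<\omega_1\rangle$ by
$$\Psi(v_n,e_\alpha)=t_{f_\alpha(n)},$$
where the $t_j$ come from the Lemma. We claim that $\Psi$ is a Gross pairing.

Assume that an infinite dimensional $U$ is orthogonal to an uncountable $Z$. In $Z$ we find distinct vectors
$$z_\iota=\sum_{l=1}^mc_le_{\alpha(\iota,l)}\qquad(\iota<\omega_1)$$
with the same $m\ge1$ and the same nonzero $c_l$, where $\alpha(\iota,l)$ increases with $l$. We may also assume that there is $k\ge m$ such that, for each $\iota$, the $m$ sequences $r_{\alpha(\iota,l)}\restriction k$ are distinct. The set
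$$L=\{\max\operatorname{supp}(y):0\ne y\in U,\ \operatorname{supp}(y)\cap k=\emptyset\}$$
is infinite.

Let $n\in L$ be witnessed by $y=\sum_{i\in s}b_iv_i$, where $s=\operatorname{supp}(y)$. For every $\iota$ we have
$$\sum_{i\in s}\sum_{l=1}^m b_ic_l\,t_{f_{\alpha(\iota,l)}(i)}=0 .$$
The indices $f_{\alpha(\iota,l)}(i)$ in this sum are pairwise distinct, and there are at most $(n+1)^2$ of them. By the Lemma, $f_{\alpha(\iota,m)}(n)$ takes at most $\ell(n)/(n+1)$ values as $\iota$ varies. Hence
$$a_{\ell(n)}=\{g_{\pi_{\alpha(\iota,m)}(i)}(\ell(n)):\iota<\omega_1,\ i\le n\}$$
has at most $\ell(n)$ elements.

The ordinals $\alpha(\iota,m)$ are unbounded in $\omega_1$, so every $\xi<\omega_1$ equals some $\pi_{\alpha(\iota,m)}(i)$. Then $g_\xi(\ell(n))\in a_{\ell(n)}$ for all $n\in L\setminus i$. This contradicts the choice of the $g_\xi$. $\square$

We have $\min\{\mathfrak b,\mathfrak e\}\le\operatorname{add}(\mathcal M)$ and $\min\{\mathfrak b,\mathfrak e\}\le\operatorname{non}(\mathcal N)$ (see [Br/Sh] and [Br, Theorem B]). So we obtain:

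**Corollary.** *Each of $\operatorname{cov}(\mathcal M)=\omega_1$, $\operatorname{non}(\mathcal N)=\omega_1$ and $\mathfrak e=\omega_1$ implies that a Gross space of dimension $\aleph_1$ exists over every infinite field.*

This applies, for example, in the Laver and Mathias models, where $\mathfrak b=\omega_2$.

## 3 Over finite fields, existence depends on the characteristic

### 3.0 Only the characteristic matters

**Theorem 1.** *Let $K\subseteq F$ be finite fields. A Gross space of dimension $\aleph_1$ exists over $F$ if and only if one exists over $K$.*

**Proof.** Suppose there is no Gross pairing over $K$, and let $\Psi:V\times W\to F$ be $F$-bilinear, with $\dim V=\aleph_0$ and $\dim W=\aleph_1$. The coordinates of $\Psi$ in a $K$-basis of $F$ are finitely many $K$-bilinear maps. Treating them one after the other, we find an infinite $K$-subspace of $V$ and an uncountable $K$-subspace of $W$ which are orthogonal for all of them. Their $F$-spans show that $\Psi$ is not Gross.

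Suppose there is no Gross pairing over $F$, and let $\Psi:V\times W\to K$ be given. Extend $\Psi$ to $V\otimes_KF$ and $W\otimes_KF$. The Galois group of $F/K$ acts on these spaces, and $\Psi(\sigma y,\sigma z)=\sigma\Psi(y,z)$.

Given an infinite $F$-subspace $U$, an uncountable $F$-subspace $Z$ and an automorphism $\sigma$, we can apply the assumption to $U\times\sigma Z$. Thus we can shrink $U$ and $Z$ so that $U\perp\sigma Z$. Do this for each $\sigma$ in turn. Then $\sigma U\perp\tau Z$ for all $\sigma,\tau$. With $\operatorname{Tr}=\sum_\sigma\sigma$, the $K$-subspaces $\operatorname{Tr}[U]\subseteq V$ and $\operatorname{Tr}[Z]\subseteq W$ are therefore orthogonal.

If $\langle b_i\rangle$ and $\langle b_i^*\rangle$ are dual bases of $F/K$, every vector satisfies $y=\sum_ib_i^*\operatorname{Tr}(b_iy)$. So $\operatorname{Tr}[U]$ is infinite and $\operatorname{Tr}[Z]$ is uncountable, and $\Psi$ is not Gross. $\square$

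### 3.1 Thin sets

To preserve a Luzin space in an iteration, we make it avoid more sets than the annihilators $U^\perp$.

Fix a prime $q$. For $y\in D_q$ let $\chi_y(f)=\exp(2\pi if(y)/q)$, a character of the compact group $\Gamma_q$. Let $\mathcal A_q$ be the Banach algebra of functions
$$g=\sum_{y\in D_q}\hat g(y)\chi_y\qquad\text{with}\qquad\|g\|=\sum_y|\hat g(y)|<\infty .$$
We write $g_n\rightharpoonup g$, and speak of *weak convergence*, if the norms are bounded and $\hat g_n(y)\to\hat g(y)$ for each $y$. Every bounded sequence has a weakly convergent subsequence. The set
$$C_m=\{g:\|g\|\le1,\text{ and }\hat g(y)=0\text{ whenever }\operatorname{supp}(y)\subseteq m\}$$
is convex and closed under weak limits. Call $g$ *rational* if it has finitely many nonzero coefficients, all in $\mathbb Q(i)$. A *thin set* is a set
$$\{f\in\Gamma_q:\operatorname{Re}g_m(f)\ge\varepsilon\text{ for all }m\},$$
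where $\varepsilon>0$ is rational and each $g_m\in C_m$ is rational.

**Lemma 1.**

*(a) Thin sets are closed and nowhere dense.*

*(b) If $U\subseteq D_q$ is infinite dimensional, then $U^\perp$ is contained in a thin set.*

*(c) If $g_n\rightharpoonup g$, then $\{f:\liminf_n\operatorname{Re}g_n(f)>\operatorname{Re}g(f)\}$ is covered by countably many thin sets.*

**Proof.** (a) A member of $C_m$ has mean zero on each basic open set which fixes the first $m$ coordinates.

(b) Take $\varepsilon=1$ and $g_m=\chi_{y_m}$, where $y_m\in U$ and $\operatorname{supp}(y_m)\not\subseteq m$.

(c) We may assume $g=0$ and $\|g_n\|\le1$. Choose $n_0<n_1<\dots$ and rational $h_m\in C_m$ with $\|g_{n_m}-h_m\|\to0$. Use the thin sets given by all tails of $\langle h_m\rangle$ and all $\varepsilon$. $\square$

By a *model* we mean a countable elementary submodel of some large $H(\theta)$. Say that $f\in\Gamma_q$ is *free* over a model $M$ if $f$ lies in no thin set belonging to $M$. By (c) and elementarity we then have
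$$\liminf_n\operatorname{Re}g_n(f)\le\operatorname{Re}g(f)\quad\text{whenever }\langle g_n\rangle\in M\text{ and }g_n\rightharpoonup g.\tag{1}$$
We need a version of (1) for double limits.

**Lemma 2.** *Let $f$ be free over $M$, and let $N\in M$ be an infinite subset of $\omega$. Assume:*

*(i) for each $j$, the sequences $\langle g^j_n:n\in N\rangle$ and $\langle h^j_n:n\in N\rangle$ belong to $M$, have norms at most $1$, and converge weakly to $g^j$ and $h^j$;*

*(ii) the sequences $\langle g^j:j<\omega\rangle$ and $\langle h^j:j<\omega\rangle$ belong to $M$ and converge weakly to $g$ and $0$;*

*(iii) each $h^j_n$ is a nonnegative function.*

*Then there is an infinite $N'\subseteq N$ along which all $g^j_n(f)$ and $h^j_n(f)$ converge, such that*
$$\liminf_j\lim_{n\in N'}\operatorname{Re}g^j_n(f)\le\operatorname{Re}g(f),\qquad\liminf_j\lim_{n\in N'}h^j_n(f)=0 .$$

**Proof.** Let $T\subseteq\ell^\infty(N)$ be the real span of the sequences $n\mapsto\operatorname{Re}(g^j_n-g^j)(f)$ and $n\mapsto\operatorname{Re}(h^j_n-h^j)(f)$. Every $u\in T$ satisfies $\limsup u\ge0$. For rational combinations this follows from (1), and for the others by approximation.

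By Hahn–Banach there is a linear functional on $\ell^\infty(N)$ which vanishes on $T$ and is dominated by $\limsup$. It has the form $u\mapsto\int\lim_{\mathcal U}u\,d\mu(\mathcal U)$ for a probability measure $\mu$ on the compact space of nonprincipal ultrafilters on $N$. Fatou's lemma and (1) give
$$\int\liminf_j\lim_{\mathcal U}\operatorname{Re}g^j_n(f)\,d\mu\le\liminf_j\operatorname{Re}g^j(f)\le\operatorname{Re}g(f).$$
In the same way $\int\liminf_j\lim_{\mathcal U}h^j_n(f)\,d\mu\le0$. The last integrand is nonnegative, so it vanishes almost everywhere.

Hence some $\mathcal U$ satisfies both conclusions with $\lim_{\mathcal U}$ in place of $\lim_{n\in N'}$. Only countably many sequences are involved, so their $\mathcal U$-limits are their limits along some infinite $N'$. $\square$

### 3.2 The forcing

Let $\mathcal F$ be a filter on a countably infinite set, containing the cofinite sets. A set is $\mathcal F$*-positive* if it meets every member of $\mathcal F$.

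Laver forcing $\mathbb L(\mathcal F)$ consists of the trees of finite sequences which have a stem, and in which every node extending the stem has its set of immediate successors in $\mathcal F$. It is ordered by inclusion. Conditions with the same stem are compatible, so it is ccc. It adds a sequence $\langle x_k:k<\omega\rangle$ such that every member of $\mathcal F$ contains $x_k$ for almost all $k$.

Let $\mathcal I$ be either the ideal of countable subsets of $\omega_1$ or the nonstationary ideal. A sequence $\bar f=\langle f_\alpha:\alpha<\omega_1\rangle$ in $\Gamma_q$ is $\mathcal I$*-Luzin* if $\{\alpha:f_\alpha\in K\}\in\mathcal I$ for every thin $K$. These two notions are modelled on the tail-splitting and club-splitting sequences of [Br/R].

We call $\mathcal F$ *tame* for $\bar f$ (and $\mathcal I$) if the following holds:

> Whenever $X$ is $\mathcal F$-positive, $m<\omega$ and $g_x\in C_m$ for $x\in X$, there is $g\in C_m$ such that for all $\alpha$ outside some set in $\mathcal I$ and all $\gamma>\operatorname{Re}g(f_\alpha)$, the set $\{x\in X:\operatorname{Re}g_x(f_\alpha)<\gamma\}$ is $\mathcal F$-positive.

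The cofinite filter is tame for every $\mathcal I$-Luzin sequence: take the weak limit of a subsequence and use Lemma 1(c).

The next proof adapts the rank arguments of [B/D] and [Br/H], and the treatment of limit stages in [J/Sh].

**Lemma 3.** *An $\mathcal I$-Luzin sequence $\bar f$ remains $\mathcal I$-Luzin after a finite support iteration of forcings $\mathbb L(\mathcal F)$, provided each $\mathcal F$ is tame for $\bar f$ at the stage where it is used.*

**Proof.** Consider first a single step. Let $\dot\varepsilon$ and $\langle\dot g_m\rangle$ name a thin set $\dot K$, and fix $m$. Call a finite sequence $t$ *good* if there are $g_{t,m}\in C_m$ and $E_{t,m}\in\mathcal I$ such that, for $\alpha\notin E_{t,m}$ and $\gamma>\operatorname{Re}g_{t,m}(f_\alpha)$, no condition with stem $t$ forces $\operatorname{Re}\dot g_m(f_\alpha)\ge\gamma$.

If some condition with stem $t$ decides $\dot g_m$, then $t$ is good.

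If $X=\{x:t^\frown x\text{ is good}\}$ is positive, then $t$ is good as well. To see this, apply tameness to $\langle g_{t^\frown x,m}:x\in X\rangle$ to get $g_{t,m}$. Let $E_{t,m}$ be the union of the exceptional set and the sets $E_{t^\frown x,m}$. For $\alpha$ and $\gamma$ as above, any condition with stem $t$ contains a node $t^\frown x$ with $x\in X$ and $\operatorname{Re}g_{t^\frown x,m}(f_\alpha)<\gamma$. Its restriction to that node does not force $\operatorname{Re}\dot g_m(f_\alpha)\ge\gamma$.

It follows that a $t$ which is not good is the stem of a condition in which no node extending $t$ is good. No extension of that condition could decide $\dot g_m$. So every $t$ is good.

Suppose a condition with stem $t$ forces $f_\alpha\in\dot K$ and $\dot\varepsilon=\varepsilon$. Then either $\alpha\in\bigcup_mE_{t,m}$, or $\operatorname{Re}g_{t,m}(f_\alpha)\ge\varepsilon$ for all $m$. Now $g_{t,m}\rightharpoonup0$ as $m\to\infty$, and there are only countably many $t$. By Lemma 1(c), all these $\alpha$ lie in one ground model member of $\mathcal I$.

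At a limit stage of uncountable cofinality, every thin set is coded at an earlier stage. So let $\lambda=\sup_n\lambda_n$, and let $\dot K$ be a name at stage $\lambda$. In the extension at stage $\lambda_n$, choose a descending sequence of conditions in the quotient which decide $\dot\varepsilon,\dot g_0,\dot g_1,\dots$. The decided values define a thin set $K_n$.

If $f_\alpha\in K$ in the final model, this is forced by a condition in the generic filter with support in some $\lambda_n$, and then $f_\alpha\in K_n$. Thus $\{\alpha:f_\alpha\in K\}$ is covered by countably many members of $\mathcal I$. $\square$

We now define the filters. Fix a prime $p$ and a partition of $\omega$ into finite intervals $I_n$ with $|I_n|\to\infty$. Let $V_n\subseteq D_p$ be the space of vectors supported in $I_n$, so that $\Gamma_p=\prod_nV_n^*$. For a finite subspace $A\subseteq\Gamma_p$ and $B\subseteq D_p$ put
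$$V_n(A)=\{x\in V_n:z(x)=0\text{ for all }z\in A\},\qquad d_n(B,A)=\frac{|B\cap V_n(A)|}{|V_n|}.$$
Note that $|V_n(A)|\ge|V_n|/|A|$.

Let $Z$ be a subspace of $\Gamma_p$. Call $B$ *$Z$-positive* if there is an infinite $N\subseteq\omega$, a *witness*, such that
$$\liminf_{n\in N}d_n(B,A)>0\quad\text{for every finite subspace }A\subseteq Z.$$
Infinite subsets of witnesses are witnesses. The sets which are not $Z$-positive form a proper ideal; for unions, pass to a subsequence twice and add the two subspaces. This ideal contains the finite sets and the sets $\{x:z(x)\ne0\}$ for $z\in Z$. Let $\mathcal F(Z)$ be the dual filter.

The generic sequence for $\mathbb L(\mathcal F(Z))$ takes each value finitely often, so it has a linearly independent subsequence. Therefore:

$(\dagger)$ $\quad\mathbb L(\mathcal F(Z))$ *adds a linearly independent sequence in $D_p$ such that each $z\in Z$ vanishes on almost all of its terms.*

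We write $\mathbb E$ for averages and put $\zeta=\exp(2\pi i/p)$. For a complex function $u$ on $D_p$ and $a\in V_n^*$ let
$$\tilde u_n(a)=\mathbb E_{x\in V_n}\zeta^{a(x)}u(x).$$
For $z\in\Gamma_p$ we write $\tilde u_n(z)$ for $\tilde u_n(z\restriction V_n)$. Besides Parseval's identity we use
$$\mathbb E_{x\in V_n(A)}u(x)=\sum_{a\in A\restriction V_n}\tilde u_n(a),\tag{2}$$
$$\sum_{a\in V_n^*}|\tilde u_n(a)|^4=\mathbb E_{x_1+x_2=x_3+x_4}\,u(x_1)u(x_2)\overline{u(x_3)u(x_4)},\tag{3}$$
where the $x_i$ in (3) range over $V_n$.

### 3.3 Separating the characteristics

Two standard results will be used; see [T/V, §2.5 and §6.5].

*Balog–Szemerédi–Gowers.* For every $\varepsilon>0$ there are $c,C>0$ with the following property. If a finite subset $G$ of an abelian group contains at least $\varepsilon|G|^3$ solutions of $s_1+s_2=s_3+s_4$, then some $G'\subseteq G$ satisfies $|G'|\ge c|G|$ and $|G'+G'|\le C|G'|$.

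*Plünnecke.* If $|G'+G'|\le C|G'|$, then the $k$-fold sumset of $G'$ has at most $C^k|G'|$ elements.

The following lemma is where distinct characteristics behave differently from equal ones.

**Lemma 4.** *Let $p\ne q$ be primes. For every $\varepsilon>0$ there is $\eta>0$ such that the following holds. Let $V$ be a finite $\mathbb F_p$-space with $|V|\ge1/\eta$. Let $\lambda:V\times D_q\to[0,1]$ satisfy $\sum_y\lambda(x,y)\le1$ for all $x$, and $\mathbb E_x\lambda(x,y)\le\eta$ for all $y$. Then*
$$\mathbb E_{x_1+x_2=x_3+x_4}\ \sum_{y_1+y_2=y_3+y_4}\ \prod_{i=1}^4\lambda(x_i,y_i)\le\varepsilon .$$

**Proof.** Suppose this fails for a small $\eta$. Choose a random partial function $\varphi:V\to D_q$ by letting $\varphi(x)=y$ with probability $\lambda(x,y)$, independently for different $x$. Let $G$ be its graph. Let $Q|V|^3$ be the number of solutions of $s_1+s_2=s_3+s_4$ in $G$; thus $Q\le1$. Let $R|V|^2$ be the number of pairs $x\ne x'$ with $\varphi(x)=\varphi(x')$.

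The proportion of quadruples with $x_1+x_2=x_3+x_4$ that have a repeated entry is at most $6/|V|$. So the expectation of $Q$ exceeds $\varepsilon-6\eta\ge\varepsilon/2$. The expectation of $R$ is at most $\sum_y(\mathbb E_x\lambda(x,y))^2\le\eta$. Considering $Q-\varepsilon R/(4\eta)$, we find $\varphi$ with $Q>\varepsilon/4$ and $R<4\eta/\varepsilon$.

We have $Q|V|^3\le|G|^3\le|V|^3$. Hence there is $G'\subseteq G$ with $|G'|\ge c|V|$ and $|G'+G'|\le C|G'|$, where $c,C$ depend only on $\varepsilon$. For $(x,y),(x',y')\in G'$, the $(p+1)$-fold sumset of $G'$ contains
$$(x,y)+p(x',y')=(x,\,y+py').$$
Multiplication by $p$ is injective on $D_q$. So if $G'$ has $r$ distinct second coordinates, this sumset has at least $r|G'|$ elements, and $r\le C^{p+1}$.

Thus $\varphi$ is constant on a set of size at least $c'|V|$, where $c'=c/C^{p+1}$. This gives $R\ge c'(c'-\eta)$, which contradicts $R<4\eta/\varepsilon$ when $\eta$ is small. $\square$

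**Lemma 5.** *If $p\ne q$, then $\mathcal F(\Gamma_p)$ is tame for every $\mathcal I$-Luzin sequence in $\Gamma_q$.*

**Proof.** Let $X$ be $\Gamma_p$-positive with witness $N$, and let $g_x\in C_m$ for $x\in X$. Put $g_x=0$ for $x\notin X$.

*Step 1: a decomposition.* Fix $j\ge1$ and $n\in N$. Call $y\in D_q$ *heavy* if $\mathbb E_{x\in V_n}|\hat g_x(y)|\ge1/j$. There are at most $j$ heavy $y$. For $x\in V_n$, let $l_x$ be obtained from $g_x$ by deleting the terms with heavy $y$. Put
$$h^j_n=\sum_{a\in V_n^*}\big|\mathbb E_{x\in V_n}\zeta^{a(x)}l_x\big|^4 .$$
By (3), $h^j_n\in\mathcal A_q$ and $\|h^j_n\|\le1$. Also by (3), its constant coefficient is at most the expression in Lemma 4 for $\lambda(x,y)=|\hat l_x(y)|$. Since $h^j_n$ is a nonnegative function, its constant coefficient bounds all the others. So all coefficients of $h^j_n$ tend to $0$ as $j,n\to\infty$.

Let $R^j_n$ consist of those $a\in V_n^*$ for which
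$$|\mathbb E_{x\in V_n}\zeta^{a(x)}1_X(x)|\ge1/j\qquad\text{or}\qquad|\mathbb E_{x\in V_n}\zeta^{a(x)}\hat g_x(y)|\ge1/j^2\text{ for some heavy }y.$$
By Parseval, $|R^j_n|\le j^2+j^5$. This bound does not depend on $n$. So there are finite subspaces $A_1\subseteq A_2\subseteq\dots$ of $\Gamma_p$ with $R^j_n\subseteq A_j\restriction V_n$ for all $j$ and all $n\in N$.

*Step 2: the choice of $g$.* Let $g^j_n\in C_m$ be the average of $g_x$ over $X\cap V_n(A_j)$, or $0$ if this set is empty. Shrinking $N$, we may assume that for each $j$ we have $g^j_n\rightharpoonup g^j$ and $h^j_n\rightharpoonup h^j$ along $N$. By Step 1, $h^j\rightharpoonup0$. Choose an infinite $J$ along which $g^j$ converges weakly to some $g\in C_m$.

Let $M$ be a model containing all these objects. Then $f_\alpha$ is free over $M$ for all $\alpha$ outside a set in $\mathcal I$. Fix a free $f$ and $\gamma>\operatorname{Re}g(f)$. Let $N'$ be given by Lemma 2, with $j$ ranging over $J$. It suffices to show that $N'$ is a witness for
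$$B=\{x\in X:\operatorname{Re}g_x(f)<\gamma\}.$$

*Step 3: $B$ is positive.* Put $u(x)=g_x(f)-\gamma1_X(x)$. By Step 1,
$$|\tilde u_n(a)|\le\frac{1+|\gamma|}{i}+h^i_n(f)^{1/4}\qquad\text{for }a\in V_n^*\setminus(A_i\restriction V_n).\tag{4}$$
If $N'$ is not a witness, there are a finite subspace $A\subseteq\Gamma_p$ and an infinite $N''\subseteq N'$ along which $d_n(B,A)\to0$.

Let $A^*=\bigcup_iA_i$. Shrinking $N''$, we may assume that each $z$ in the countable space $A+A^*$ has $z\restriction V_n=0$ either for almost all $n\in N''$ or for only finitely many. Let $O$ be the subspace of those of the first kind. Since $A$ is finite, Lemma 2 lets us choose $j\in J$ such that
$$A\cap(A^*+O)\subseteq A_j+O\qquad\text{and}\qquad\lim_{n\in N'}\operatorname{Re}g^j_n(f)<\gamma .$$

Let $z\in(A+A_j)\setminus(A_j+O)$. Then $z\notin A^*+O$. So for each $i$ we have $z\restriction V_n\notin A_i\restriction V_n$ for almost all $n\in N''$. By (4) and the second conclusion of Lemma 2, $\tilde u_n(z)\to0$ along $N''$.

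For large $n\in N''$, every member of $(A+A_j)\restriction V_n$ outside $A_j\restriction V_n$ is the restriction of such a $z$. Hence (2) gives
$$\mathbb E_{x\in V_n(A+A_j)}u(x)-\mathbb E_{x\in V_n(A_j)}u(x)\to0\qquad\text{along }N''.$$
The real part of the second average is
$$\frac{|X\cap V_n(A_j)|}{|V_n(A_j)|}\,\big(\operatorname{Re}g^j_n(f)-\gamma\big),$$
which has negative $\limsup$.

On the other hand, $u$ is bounded and $\operatorname{Re}u\ge0$ outside $B$. The proportion of $B$ in $V_n(A+A_j)$ is at most $|A+A_j|\,d_n(B,A)$, which tends to $0$. So the real part of the first average has nonnegative $\liminf$, a contradiction. $\square$

**Theorem 2.** *Let $S$ be a nonempty set of primes. There is a ccc extension in which a Gross space of dimension $\aleph_1$ exists over every infinite field, and exists over a finite field if and only if its characteristic belongs to $S$. In this extension $\mathfrak e_{\mathbb F_q}=\omega_1<\mathfrak e_{\mathbb F_p}$ whenever $q\in S$ and $p\notin S$.*

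**Proof.** First add Cohen reals $c^q_\alpha\in\Gamma_q$ for all primes $q$ and all $\alpha<\omega_1$. Let $W_q$ be the span of the $c^q_\alpha$, and let $\bar f^q$ enumerate $W_q$ without repetition.

Every thin set is coded in the extension by the reals with index below some $\beta<\omega_1$. A linear combination which involves an index $\ge\beta$ is Cohen over that extension. So by Lemma 1(a), $\bar f^q$ is $\mathcal I$-Luzin for the ideal of countable sets.

If $S$ contains all primes, stop here. Otherwise iterate the forcings $\mathbb L(\mathcal F(\Gamma_p))$, $p\notin S$, with finite support for $\omega_2$ steps, using each such $p$ cofinally often.

By Lemmas 3 and 5, $\bar f^q$ stays $\mathcal I$-Luzin for $q\in S$. By Lemma 1(b), $W_q$ is then a Luzin space. For $p\notin S$, any $\aleph_1$ members of $\Gamma_p$ appear at an intermediate stage, so $(\dagger)$ yields $\mathfrak e_{\mathbb F_p}>\omega_1$.

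Theorem 1 now gives the statement about all finite fields. Since $S\neq\emptyset$, the Theorem in §2 gives $\min\{\mathfrak b,\mathfrak e\}=\omega_1$, and with it the statement about infinite fields. $\square$

The case $S=\emptyset$ was shown to be consistent in [Sh/Sp, §3]. It also follows from Theorem 3 below.

### 3.4 The evasion number does not decide existence

To destroy a Luzin space it is enough to apply $(\dagger)$ to one uncountable subspace of it. A sparse subspace can be chosen which does no harm even in the same characteristic. In this subsection $\mathcal I$ is the nonstationary ideal.

**Lemma 6.** *Assume CH. For each prime $q$, let $\bar f^q$ be an $\mathcal I$-Luzin sequence in $\Gamma_q$. Let $W\subseteq\Gamma_p$ have dimension $\aleph_1$, and assume that every nonzero $w\in W$ has nonzero restriction to almost all $V_n$. Then there is an uncountable subspace $Z\subseteq W$ such that $\mathcal F(Z)$ is tame for every $\bar f^q$.*

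**Proof.** We begin with the following observation.

$(\ddagger)$ Given an infinite $N\subseteq\omega$ and countably many functions $u$ on $D_p$ with $|u|\le1$, there are an infinite $N'\subseteq N$ and a countable subspace $W'\subseteq W$ with this property: for each $u$ and each finite subspace $A\subseteq W$, the average of $u$ over $V_n(A)$ converges along $N'$, and its limit depends only on $u$ and $A\cap W'$.

To prove it, fix $u$ and $\varepsilon>0$. Consider the finite sets $s\subseteq W$ for which some infinite $N_1\subseteq N$ satisfies $|\tilde u_n(w)|\ge\varepsilon$ for all $w\in s$ and $n\in N_1$. Distinct members of $W$ have distinct restrictions to almost all $V_n$, so Parseval gives $|s|\le\varepsilon^{-2}$. Take $s$ of maximal size. Then every $w\in W\setminus s$ has $|\tilde u_n(w)|<\varepsilon$ for almost all $n\in N_1$.

Do this successively for all $u$ and all $\varepsilon=1/k$, diagonalize, and let $W'$ be spanned by the sets $s$. After a further thinning out, $\tilde u_n(w)$ converges for all $w\in W$, with limit $0$ if $w\notin W'$. Now $(\ddagger)$ follows from (2).

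*The choice of $Z$.* Fix a basis $\langle w_\alpha:\alpha<\omega_1\rangle$ of $W$, and let $W_\delta$ be the span of $\{w_\alpha:\alpha<\delta\}$. Let $\langle M_\delta:\delta<\omega_1\rangle$ be a continuous increasing chain of models with $\delta\in M_{\delta+1}$, such that $M_0$ contains the basis, the intervals and the sequences $\bar f^q$. By CH, every hereditarily countable set belongs to some $M_\delta$.

By diagonal intersection there is a club $C$ of limit ordinals $\delta$ such that $M_\delta\cap\omega_1=\delta$ and each $f^q_\delta$ is free over $M_\delta$. For $\delta\in C$ we have $W\cap M_\delta=W_\delta$.

We define $\delta_i\le\alpha_i$ by recursion on $i<\omega_1$. Let $\delta_i$ be the least member of $C$ greater than all $\alpha_{i'}$, $i'<i$. Let $Z_i$ be the span of $\{w_{\alpha_{i'}}:i'<i\}$. For each $Z_i$-positive set $B\in M_{\delta_i+1}$, apply $(\ddagger)$ to $1_B$ and a witness, obtaining $N_B$ and $W_B$. Choose $\alpha_i\ge\delta_i$ such that $W_{\alpha_i}$ contains all these countably many spaces $W_B$.

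Let $Z$ be the span of all $w_{\alpha_i}$. The $\delta_i$ form a club, and $Z\cap W_{\alpha_i}=Z\cap M_{\delta_i}=Z_i$. Moreover:
$$\text{every }Z_i\text{-positive }B\in M_{\delta_i+1}\text{ is }Z\text{-positive.}\tag{5}$$
Indeed, let $A\subseteq Z$ be a finite subspace. Then $A$ and $A\cap Z_i$ have the same intersection with $W_B$. So the proportions of $B$ in $V_n(A)$ and in $V_n(A\cap Z_i)$ have the same limit along $N_B$, and this limit is positive.

*Tameness.* Let $X$ be $Z$-positive, and let $g_x\in C_m\subseteq\mathcal A_q$ for $x\in X$. Put $g_x=0$ for $x\notin X$. Apply $(\ddagger)$ to a witness for $X$, to $1_X$, and to the functions $x\mapsto\hat g_x(y)$ for $y\in D_q$. We obtain a witness $N$ and a countable $W'$.

For a finite subspace $A\subseteq Z$, let $g_n(A)$ be the average of $g_x$ over $X\cap V_n(A)$, or $0$ if this set is empty. Along $N$ it converges weakly to some $g(A)\in C_m$, which depends only on $A\cap W'$. Write $Z\cap W'$ as the union of finite subspaces $A'_0\subseteq A'_1\subseteq\dots$. Passing to a subsequence, assume that $g(A'_j)\rightharpoonup g\in C_m$.

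Let $\delta=\delta_i$ be so large that $X$, $N$, $\langle g_x\rangle$ and $\langle A'_j\rangle$ belong to $M_\delta$. These $\delta$ form a club, and $Z\cap W'\subseteq Z_i$. Using a linear complement of $Z\cap W'$ in $Z_i$, write $Z_i$ as an increasing union of finite subspaces $A_j$ with $A_j\cap W'=A'_j$.

Each $A_j$ belongs to $M_\delta$, and so does the sequence $\langle g(A_j)\rangle=\langle g(A'_j)\rangle$. Hence Lemma 2 applies to $f=f^q_\delta$, $g^j_n=g_n(A_j)$ and $h^j_n=0$. Let $N'$ be the resulting set.

Let $\gamma>\operatorname{Re}g(f)$. We may assume that $\gamma$ is rational, so that $B=\{x\in X:\operatorname{Re}g_x(f)<\gamma\}$ belongs to $M_{\delta+1}$. For infinitely many $j$ we have
$$\lim_{n\in N'}\operatorname{Re}g_n(A_j)(f)<\gamma .$$
Since $\operatorname{Re}g_x(f)\ge-1$, for these $j$ the proportion of $B$ in $X\cap V_n(A_j)$ has positive $\liminf$ along $N'$. Thus $\liminf_{n\in N'}d_n(B,A_j)>0$. Every finite subspace of $Z_i$ lies in such an $A_j$, so $B$ is $Z_i$-positive. By (5) it is $Z$-positive. $\square$

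**Theorem 3.** *It is consistent that $\mathfrak e_F=\omega_1$ for every finite field $F$, while no finite field carries a Gross space of dimension $\aleph_1$.*

**Proof.** Start with GCH, and add the sequences $\bar f^q$ as in Theorem 2. They are in particular $\mathcal I$-Luzin. We continue with a finite support iteration of length $\omega_2$. CH will hold at every intermediate stage.

At even stages force with $\mathbb L(\mathcal F)$ for the cofinite filter on $\omega$; this adds a dominating real. At odd stages a bookkeeping function presents a prime $p$ and a subspace $W\subseteq\Gamma_p$ of dimension $\aleph_1$. We arrange that every such pair in the final model is presented cofinally often. If the hypothesis of Lemma 6 holds for some partition $\langle I_n\rangle$, force with the corresponding $\mathbb L(\mathcal F(Z))$. Otherwise do nothing.

By Lemma 3, every $\bar f^q$ stays $\mathcal I$-Luzin. If each $f^q_\alpha$ vanished on a tail of one linearly independent sequence, then by Lemma 1(b) $\omega_1$ would be a countable union of nonstationary sets. So $\mathfrak e_{\mathbb F_q}=\omega_1$.

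If $F$ is finite of characteristic $q$, then every $\mathbb F_q$-linear functional on $D_F$ has the form $\operatorname{Tr}\circ f$ with $f\in\Gamma_F$. Hence $\mathfrak e_F\le\mathfrak e_{\mathbb F_q}=\omega_1$.

Suppose $W\subseteq\Gamma_p$ is a Luzin space in the final model. Passing to a subspace, assume that every nonzero member of $W$ is nonzero on infinitely many $v_n$. The space $W$ appears at an intermediate stage. A later dominating real gives intervals $I_n$ with $|I_n|\to\infty$ such that every infinite subset of $\omega$ from that stage meets almost all $I_n$.

When $W$ is presented after this, Lemma 6 applies. By $(\dagger)$, uncountably many members of $W$ then annihilate one infinite dimensional subspace, a contradiction. Theorem 1 extends the conclusion to all finite fields. $\square$

By §2 we have $\min\{\mathfrak b,\mathfrak e\}=\omega_1$ in this model, so Gross spaces of dimension $\aleph_1$ exist over all infinite fields.

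Theorems 2 and 3 do not exclude Gross spaces of larger dimension.

**Question.** Is it consistent that there is a Gross space over $\mathbb F_3$, but none over $\mathbb F_2$ in any dimension?

## 4 Generalized Gross spaces over finite fields exist in ZFC

We use Moore's oscillation theorem. Finite sets of ordinals are identified with their increasing enumerations.

**Theorem 1 [M, §4].** *There is $\operatorname{osc}:[\omega_1]^2\to\omega$ with the following property. Let $\mathcal A\subseteq[\omega_1]^k$ and $\mathcal B\subseteq[\omega_1]^l$ be uncountable families, each consisting of pairwise disjoint sets, and let $n<\omega$. Then there are $a\in\mathcal A$ and $b_m\in\mathcal B$ $(m<n)$ such that $\max a<\min b_m$ and*
$$\operatorname{osc}(a(i),b_m(j))=\operatorname{osc}(a(i),b_0(j))+m\qquad(i<k,\ j<l,\ m<n).$$

The device of evaluating continuous functions at distinct reals is also taken from [M]. What is needed in addition is a way to change one term of a bilinear expression while keeping all the others fixed.

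**Theorem 2.** *An $\omega_1$-Gross space of dimension $\aleph_1$ exists over every field.*

**Proof.** By [G/O] we may assume that $F$ is at most countable. Fix distinct $r_\alpha\in{}^\omega2$ for $\alpha<\omega_1$. Let $\langle P_s:s<\omega\rangle$ list the continuous functions ${}^\omega2\times{}^\omega2\to\{0,1\}\subseteq F$, each infinitely often. Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$.

On a space with basis $\langle e_\alpha:\alpha<\omega_1\rangle$ define a symmetric form by $\Phi(e_\alpha,e_\alpha)=0$ and
$$\Phi(e_\alpha,e_\beta)=P_{\nu(\operatorname{osc}(\alpha,\beta)+1)}(r_\alpha,r_\beta)\qquad(\alpha<\beta).$$

Suppose two subspaces of uncountable dimension are orthogonal. Each contains nonzero vectors supported above any given countable ordinal. So there are families $\mathcal A,\mathcal B$ as in Theorem 1 and nonzero scalars $c_i,d_j$ such that the vectors
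$$y_a=\sum_{i<k}c_ie_{a(i)}\quad(a\in\mathcal A),\qquad z_b=\sum_{j<l}d_je_{b(j)}\quad(b\in\mathcal B)$$
satisfy $\Phi(y_a,z_b)=0$ for all $a$ and $b$.

Shrinking both families, we find a continuous $P^*$ such that, for all $a$ and $b$, $P^*(r_{a(i)},r_{b(j)})$ is $1$ if $i=j=0$ and is $0$ otherwise. Choose $kl$ pairwise disjoint intervals $[s,s']$ of natural numbers with $P_s=P^*$ and $P_{s'}=0$. Let $s^*$ be their largest endpoint. Shrinking again, we may assume that for each $t\le s^*$ the value $P_t(r_{a(i)},r_{b(j)})$ depends only on $t$, $i$ and $j$.

Apply Theorem 1 with $n=2^{s^*+1}$, and put $o_{ij}=\operatorname{osc}(a(i),b_0(j))+1$. The numbers $\nu(o_{ij}-o_{00})$ take at most $kl-1$ finite values. So one of our intervals $[s,s']$ contains none of them. Choose $m,m'<n$ with
$$\nu(o_{00}+m)=s,\qquad\nu(o_{00}+m')=s'.$$

We compare $\Phi(e_{a(i)},e_{b_m(j)})$ with $\Phi(e_{a(i)},e_{b_{m'}(j)})$.

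If $\nu(o_{ij}-o_{00})<s$, then $\nu(o_{ij}+m)$ and $\nu(o_{ij}+m')$ both equal $\nu(o_{ij}-o_{00})$. So the two values agree.

If $\nu(o_{ij}-o_{00})>s'$, then $\nu(o_{ij}+m)=s$ and $\nu(o_{ij}+m')=s'$. So the first value is given by $P^*$, and the second is $0$. They differ exactly when $i=j=0$, and this pair does fall under the present case.

Consequently
$$\Phi(y_a,z_{b_m})-\Phi(y_a,z_{b_{m'}})=c_0d_0\ne0,$$
a contradiction. $\square$

Over countably infinite fields, [Sh/Sp] also constructs $\omega_1$-Gross spaces of dimension $\aleph_2$. We have not been able to do this over finite fields.

**Question.** Does ZFC prove that there is an $\omega_1$-Gross space of dimension $\aleph_2$ over a finite field?

A positive answer would refute the polarized relation $\binom{\omega_2}{\omega_1}\to\binom{\omega_2}{\omega_1}_2$. The consistency of this relation with ZFC is open; see [Ga, §2].
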